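# ON THE AVERAGE CORRELATION RULE AND A SHARP FORM OF ŠIDÁK'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

We find the least favorable correlation matrix for two-sided simultaneous inference on statistics that share a common component. Suppose that every convex combination of $n$ standard normal variables $X_i$ has variance at least $\kappa\ge 1/n$. We prove that $P(\max_i|X_i|\le t)$ is then smallest, for every $t$, when all correlations equal $(n\kappa-1)/(n-1)$. The same holds for every elliptical law. There are two main consequences. First, the practice of replacing all correlations by their average is conservative when the row sums are equal and the average is nonnegative; it fails in general, and an explicit correction is always valid. Second, among simplices inscribed in a sphere, the regular one maximizes every nondecreasing concave mean of the width.

**1. Introduction.** Simultaneous inference on parameters $\theta_1,\dots,\theta_n$ is usually based on intervals

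$$[\hat\theta_i\pm t\,se(\hat\theta_i)],\qquad i=1,\dots,n,$$

with one constant $t$ for the whole family. If the standardized errors $X_i$ are normal or Student with correlation matrix $R$, the joint coverage is

$$(1.1)\qquad F(R)=P\Big(\max_{i\le n}|X_i|\le t\Big).$$

Šidák [14] proved that $F(R)\ge F(I)$. His bound needs no knowledge of $R$, and for that reason it gains nothing from correlation that is known to be present.

Such correlation arises whenever the statistics have a term in common, as in the comparisons with a control of Dunnett [3]. When $R$ is the matrix $E_\gamma$ whose correlations all equal $\gamma$, the probability (1.1) is tabulated. For other matrices, a long-standing practice is to enter the tables with the average correlation $\bar\rho$; see Hochberg and Tamhane [4] and Iyengar [5]. This is safe only if

$$(1.2)\qquad F(R)\ge F(E_{\bar\rho}).$$

To our knowledge, it has remained open for which matrices (1.2) can be guaranteed at all levels, and what should take the place of $\bar\rho$ for a general $R$.

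The difficulty is that the comparison theorem of Slepian [16] does not extend to two-sided probabilities. Šidák [15] proved monotonicity when the correlations of one coordinate are multiplied by a common factor, and Das Gupta et al. [2] extended this to elliptical laws. Iyengar and Tong [6] approached inequalities like (1.2) through convexity in the covariance matrix. A result of Royen [13] gives $F(R)\ge F(E_\gamma)$ for normal vectors when all correlations are at least $\gamma>0$. A single zero correlation makes that bound unavailable.

For one-sided maxima the extremal problem was solved recently. Mulgund [9, 10] showed that the regular simplex gives the stochastically largest Gaussian maximum. Jin, Li, Tan and Wang [7] proved the corresponding statement for spherical caps. These theorems do not apply directly to (1.1): conditioning on the common term leaves intervals that are neither half-lines nor symmetric.

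Here we prove that

$$(1.3)\qquad F(R)\ge F(E_{\rho_*}),\qquad \rho_*=\max\Big\{0,\frac{n\kappa(R)-1}{n-1}\Big\},$$

where $\kappa(R)$ is the smallest variance of a convex combination of variables with covariance $R$. The inequality holds for all $n$, $t$ and $R$ and for every elliptical law. For a common threshold, it contains Šidák's inequality and the bound by the smallest correlation. It gives (1.2) when the row sums of $R$ are equal and $\bar\rho\ge0$. An elementary example shows that, without the condition on row sums, the error rate of the average correlation rule can tend to one.

The proof builds on two ideas from the one-sided theory. From [7] we take the comparison of two adjacent facets by reflection, and its use to force symmetry at a minimizer. Proposition 3.2 is a version of their facet inequality for bounded intervals and log-concave weights. We prove it by a monotone change of variable, in the manner of Ball [1]. From [10] we take the use of added independent noise as a variation. We combine that noise with a weighted mixing of two coordinates, which lowers (1.1) without lowering $\kappa$.

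Section 2 introduces $\kappa(R)$. Section 3 concerns the derivatives of $F$ and an inequality between them, and Section 4 turns that inequality into a direction of descent. Section 5 contains (1.3) and its geometric consequences. Section 6 applies it to critical values. All proofs are collected in the Appendix.

**2. Correlation matrices and elliptical laws.** Throughout, $n\ge3$ and $t>0$. Correlation matrices may be singular, and $\mathbf 1$ is the vector of ones.

DEFINITION 2.1. A random vector $Z\in\mathbb R^n$ is spherical if its law is invariant under orthogonal maps. For a fixed spherical $Z$ and a correlation matrix $R=(r_{ij})$, we put $X=R^{1/2}Z$ and define $F(R)$ by (1.1).

This covers the normal law and the multivariate Student law with a common denominator.

REMARK 2.1. Let $u_1,\dots,u_n$ be unit vectors in $\mathbb R^d$, $d\ge n$, with Gram matrix $R$, and let $Z^*$ be spherical in $\mathbb R^d$. An orthogonal map carries the $u_i$ to the rows of $R^{1/2}$, padded with zeros. Hence $(\langle u_i,Z^*\rangle)_{i\le n}$ has the law of $R^{1/2}Z$, where the spherical vector $Z$ consists of the first $n$ coordinates of $Z^*$.

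DEFINITION 2.2. We write

$$\kappa(R)=\min\Big\{\pi^TR\pi:\ \pi_i\ge0,\ \sum_i\pi_i=1\Big\},\qquad \rho_n(\kappa)=\max\Big\{0,\frac{n\kappa-1}{n-1}\Big\},$$

and $\rho_*=\rho_n(\kappa(R))$. The average of the off-diagonal entries of $R$ is $\bar\rho$.

Thus $\kappa(R)$ is the value of a convex quadratic program. It can often be found or bounded by inspection.

PROPOSITION 2.1. *Let $R$ be the Gram matrix of unit vectors $u_1,\dots,u_n$.*

*(i) If $\langle u_i,o\rangle\ge\sqrt\kappa$ for all $i$ and some unit vector $o$, then $\kappa(R)\ge\kappa$.*

*(ii) We have $\kappa(R)\le(1+(n-1)\bar\rho)/n$, with equality if and only if the row sums of $R$ are equal.*

*(iii) If all correlations are at least $\gamma\ge0$, then $\rho_*\ge\gamma$.*

*(iv) If $R$ is nonsingular, then $\kappa(R)\ge1/(\mathbf 1^TR^{-1}\mathbf 1)$.*

EXAMPLE 2.1 (Four statistics on a cycle). Let $n=4$, with correlation $1/2$ between neighbors on a cycle and $r_{13}=r_{24}=0$. The smallest correlation is zero. Every row sums to 2, so $\rho_*=\bar\rho=1/3$.

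**3. Ridge weights.** We first work with a family of smooth spherical laws.

DEFINITION 3.1. For an integer $m\ge1$, let $H(x)=\exp(-x^m)$ and $h=-H'$. The spherical law of order $m$ has density $Ch(|z|^2)$, where $C$ is a normalizing constant.

Order one is the normal law, up to scale. In this section and the next, $Z$ has the law of order $m$.

DEFINITION 3.2. For nonsingular $R$, put

$$q_R(x)=\tfrac12C(\det R)^{-1/2}H(x^TR^{-1}x).$$

For $i\ne j$, let $A^\pm_{ij}>0$ be the integral of $q_R$ over the remaining coordinates in $[-t,t]^{n-2}$, with $x_i=t$ and $x_j=\pm t$. The ridge weight is $\omega_{ij}=A^+_{ij}-A^-_{ij}$.

Since $q_R$ is even, $\omega_{ij}=\omega_{ji}$. Part (i) of the next proposition is the identity of Plackett [11] in its elliptical form (see [8]). Part (ii) follows from [2]. We include the short proofs.

PROPOSITION 3.1. *(i) On nonsingular correlation matrices, $F$ is continuously differentiable and $\partial F/\partial r_{ij}=2\omega_{ij}$ for $i<j$.*

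*(ii) The function $\gamma\mapsto F(E_\gamma)$ is nonincreasing on $(-1/(n-1),0]$ and nondecreasing on $[0,1)$.*

Our comparison of ridge weights rests on an inequality in the plane.

PROPOSITION 3.2. *Let $\Gamma(s,y)$ be positive, smooth and log-concave on $\mathbb R^2$, and let $L>0$. With $\Gamma_y=\partial\Gamma/\partial y$, put*

$$w=\Gamma(0,0),\qquad a=w+2\int_0^L\Gamma_y(s,s)\,ds,\qquad b=w-2\int_0^L\Gamma_y(s,-s)\,ds.$$

*There is a $\beta>0$ such that*

$$(3.1)\qquad a/\beta+\beta b\le2w.$$

*For this $\beta$ the inequality is strict unless $y\mapsto\log\Gamma(L,y)$ is affine on $[-L,L]$.*

We apply this to the facets $x_1=t$ and $x_2=t$ of the cube.

PROPOSITION 3.3. *Let $R$ be nonsingular and put $\delta_k=(r_{1k}-r_{2k})/(1-r_{12})$ for $k\ge3$. If some $\delta_k$ is nonzero, there is a $\beta>0$ such that*

$$(3.2)\qquad\Big(\beta+\frac1\beta-2\Big)A^+_{12}-\frac1\beta\sum_{k\ge3}\delta_k\omega_{1k}+\beta\sum_{k\ge3}\delta_k\omega_{2k}<0.$$

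**4. Mixing two coordinates.** We now construct a path of correlation matrices along which the derivative of $F$ is controlled by (3.2).

DEFINITION 4.1. Let $Y$ be a centered normal vector whose covariance is a correlation matrix $G=(g_{ij})$, and let $N$ be an independent standard normal variable. For $\beta>0$ and small $\tau\ge0$, put $p_1=\tau/\beta$, $p_2=\tau\beta$ and

$$\begin{aligned}Y_1^\tau&=(1-p_1)Y_1+p_1Y_2+\sqrt{2p_1(1-p_1)(1-g_{12})}\,N,\\ Y_2^\tau&=p_2Y_1+(1-p_2)Y_2-\sqrt{2p_2(1-p_2)(1-g_{12})}\,N.\end{aligned}$$

Let $Y_k^\tau=Y_k$ for $k\ge3$. The covariance matrix of $Y^\tau$ is denoted by $G(\tau)$.

The two coordinates move toward each other, in general at different speeds, and the noise restores their variances. To handle singular matrices we write $G_\varepsilon=(1-\varepsilon)G+\varepsilon I$.

PROPOSITION 4.1. *(i) $G(\tau)$ is a correlation matrix, and $\kappa(G(\tau))\ge\kappa(G)$.*

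*(ii) Let $0\le\varepsilon<1$. Suppose that $G_\varepsilon$ is nonsingular and that $g_{1k}\ne g_{2k}$ for some $k\ge3$. Then, for a suitable $\beta$ and all sufficiently small $\tau>0$,*

$$F(G(\tau)_\varepsilon)<F(G_\varepsilon).$$

**5. The least favorable correlation matrix.** By Proposition 4.1, a minimizer of $F(G_\varepsilon)$ under a lower bound on $\kappa(G)$ cannot distinguish between any two coordinates. This leads to our main result.

THEOREM 5.1. *Let $Z$ be any spherical vector and let $0\le\kappa\le1$. For every correlation matrix $R$ with $\kappa(R)\ge\kappa$ and every $t>0$,*

$$(5.1)\qquad F(R)\ge F(E_{\rho_n(\kappa)}).$$

*For normal and Student laws, the inequality is strict if $R$ is nonsingular and its correlations are not all equal.*

The matrix $E_{\rho_n(\kappa)}$ satisfies the hypothesis, so the bound is attained.

REMARK 5.1. The common threshold is essential. In Example 2.1, take $X$ normal and let the thresholds for $X_2$ and $X_4$ tend to infinity. The remaining two coordinates are independent under $R$ and correlated under $E_{1/3}$, so the inequality is reversed. Thus (5.1) cannot follow from a comparison of $R$ with $E_{\rho_*}$ that holds for all symmetric rectangles.

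Taking $Z^*$ uniform on a sphere in Remark 2.1 gives an antipodal counterpart of the theorem in [7].

COROLLARY 5.1. *Let $d\ge n$, and let $u_1,\dots,u_n$ lie in a cap of $S^{d-1}$ of angular radius $\psi\le\arccos(n^{-1/2})$. Place caps of any common radius at the $2n$ points $\pm u_i$. The area of their union is largest when the $u_i$ form a regular simplex inscribed in the boundary of the given cap and centered on its axis.*

Letting $\psi\to0$ gives a result on simplices. For unit vectors $v_1,\dots,v_n$, the width of their convex hull in the direction $z$ is

$$W(z)=\max_i\langle v_i,z\rangle-\min_i\langle v_i,z\rangle.$$

COROLLARY 5.2. *Let $d\ge n-1$, let $\Theta$ be uniform on $S^{d-1}$, and let $\phi$ be continuous, nondecreasing and concave on $[0,2]$. Among all $v_1,\dots,v_n\in S^{d-1}$, the expectation $E\phi(W(\Theta))$ is largest for the vertices of a regular simplex centered at the origin.*

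The case $\phi(x)=x$ is the mean width theorem of Mulgund [9]. Concavity cannot simply be dropped: for $\phi(x)=x^p$ with $p$ large, a configuration containing an antipodal pair does better, because its diameter is larger.

**6. Critical values and the average correlation rule.** Fix $\alpha\in(0,1)$. Let $c(\gamma)$ be the $(1-\alpha)$-quantile of $\max_i|X_i|$ under $E_\gamma$, for the normal or Student law in use.

THEOREM 6.1. *(i) For every $R$, the critical value $c(\rho_*)$ gives coverage at least $1-\alpha$. For each $\kappa$, $c(\rho_n(\kappa))$ is the smallest critical value that does so for all $R$ with $\kappa(R)\ge\kappa$.*

*(ii) If the row sums of $R$ are equal and $\bar\rho\ge0$, then $c(\bar\rho)$ gives coverage at least $1-\alpha$.*

*(iii) Let $X$ be normal, let $n$ be even, and let $r_{ij}=\lambda_i\lambda_j$ for $i\ne j$. Suppose that half of the $\lambda_i$ equal $\lambda$ and half equal $\lambda'$, where $0<\lambda<\lambda'<1$ are fixed. As $n\to\infty$, the coverage of $c(\bar\rho)$ tends to zero, while the ratio of $c(\rho_*)$ to the exact critical value tends to one.*

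The row sums are equal whenever $R$ is invariant under a transitive group of permutations, as for designs that are cyclic in the test treatments. The matrices in (iii) are those of comparisons with a control in a one-way layout with two treatment group sizes. We do not decide (1.2) for negative $\bar\rho$, and it may well hold for particular matrices with unequal row sums.

When $R$ is known, (1.1) can also be evaluated numerically. The next example shows a situation in which it cannot.

EXAMPLE 6.1 (Comparisons with a control under unknown correlation). Let the estimators $Y_0,Y_1,\dots,Y_n$ be jointly normal with variances $\sigma^2v_0,\dots,\sigma^2v_n$. The $v_i>0$ are known, and $v_i\le v$ for $i\ge1$. The scale $\sigma^2$ is known or has an independent chi-square estimator. The control $Y_0$ is independent of $(Y_1,\dots,Y_n)$, whose correlations are arbitrary and unknown.

Each difference $Y_i-Y_0$ has correlation at least $\sqrt{v_0/(v_0+v)}$ with $-Y_0$. By Proposition 2.1(i) and Theorem 6.1(i), Dunnett's two-sided critical value is valid if it is read at

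$$\gamma=\max\Big\{0,\frac{(n-1)v_0-v}{(n-1)(v_0+v)}\Big\}.$$

If $v_1=\dots=v_n=v$, no smaller value is valid, since the bound is attained when all treatment correlations equal $-\min\{1/(n-1),v_0/v\}$. For equal variances, $\gamma=(n-2)/(2n-2)$. Protection against every correlation structure among the treatments therefore costs only the change from $1/2$ to $1/2-1/(2n-2)$. Šidák's inequality would require $\gamma=0$.

## APPENDIX

We use the theorem of Prékopa [12]: if $f(x,z)$ is log-concave, then so is $x\mapsto\int f(x,z)\,dz$. Note that $H(Q)=\exp(-Q^m)$ is log-concave whenever $Q$ is convex and nonnegative.

PROOF OF PROPOSITION 2.1. Let $\pi$ be a probability vector.

(i) We have $\pi^TR\pi=|\sum_i\pi_iu_i|^2\ge\langle\sum_i\pi_iu_i,o\rangle^2\ge\kappa$.

(ii) The stated bound is the value of $\pi^TR\pi$ at $\pi=\mathbf 1/n$. The function is convex, and this point is interior to the simplex. It is therefore a minimizer exactly when $R\mathbf 1$ is a multiple of $\mathbf 1$.

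(iii) We have $\pi^TR\pi\ge\gamma+(1-\gamma)|\pi|^2\ge\gamma+(1-\gamma)/n$.

(iv) By the Cauchy–Schwarz inequality, $1=(\mathbf 1^T\pi)^2\le(\pi^TR\pi)(\mathbf 1^TR^{-1}\mathbf 1)$. □

PROOF OF PROPOSITION 3.1. (i) Put $K=R^{-1}$ and $Q=x^TKx$. The density of $X$ is $C(\det R)^{-1/2}h(Q)$. Its derivative with respect to $r_{ij}=r_{ji}$ is

$$C(\det R)^{-1/2}\{-K_{ij}h(Q)-2h'(Q)(Kx)_i(Kx)_j\}=\frac{\partial^2q_R}{\partial x_i\,\partial x_j}.$$

Integrate over $[-t,t]^n$. As $q_R$ is even, the four boundary terms add up to $2A^+_{ij}-2A^-_{ij}$.

(ii) Write $x=(x_1,x')$ and $r=(r_{12},\dots,r_{1n})^T$. There is a positive definite $S$ with

$$Q=x_1^2+(x'-x_1r)^TS^{-1}(x'-x_1r).$$

The function

$$D(y)=\tfrac12C(\det R)^{-1/2}\int_{[-t,t]^{n-1}}H\big(t^2+(x'-yr)^TS^{-1}(x'-yr)\big)\,dx'$$

is even and log-concave, so $D'(t)\le0$. On the integrand, $\partial/\partial y$ acts as $-\sum_{k\ge2}r_{1k}\,\partial/\partial x_k$. Hence

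$$D'(t)=-\sum_{k\ge2}r_{1k}\omega_{1k}.$$

For $R=E_\gamma$ all ridge weights have a common value $\omega$, and we obtain $\gamma\omega\ge0$. By (i), $dF(E_\gamma)/d\gamma=n(n-1)\omega$. □

PROOF OF PROPOSITION 3.2. Put $\ell=\log\Gamma$, $f(s)=\Gamma(s,s)$ and $g(s)=\Gamma(s,-s)$. Define $\beta>0$ and an increasing bijection $\sigma$ of $[0,L]$ by

$$\beta^2=\frac{\int_0^Lxf(x)\,dx}{\int_0^Lxg(x)\,dx},\qquad\int_0^sxf(x)\,dx=\beta^2\int_0^{\sigma(s)}xg(x)\,dx.$$

Then $\sigma$ is smooth on $(0,L]$, and

$$(\mathrm A.1)\qquad sf(s)=\beta^2\sigma g(\sigma)\sigma'.$$

Let $\nu(s)=\sigma(s)/s$. We have $\nu(L)=1$. Since $f(0)=g(0)=w$, we also have $\nu(s)\to1/\beta$ as $s\to0$.

Consider the points $P=(s,s)$ and $P'=(\sigma,-\sigma)$. Their difference can be written in two ways:

$$P-P'=(s-\sigma)(1,1)+(0,2\sigma)=(s-\sigma)(1,-1)+(0,2s).$$

Concavity gives $\nabla\ell(P)\cdot(P-P')\le\nabla\ell(P')\cdot(P-P')$, that is,

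$$(\mathrm A.2)\qquad(s-\sigma)\frac{f'(s)}{f(s)}+2\sigma\ell_y(P)\le(s-\sigma)\frac{g'(\sigma)}{g(\sigma)}+2s\ell_y(P').$$

By (A.1), the positive quantities $f(s)/(\beta\sigma)$ and $\beta g(\sigma)\sigma'/s$ are equal. Multiply the left side of (A.2) by the first and the right side by the second. With $\tilde g=g\circ\sigma$, this yields

$$(\mathrm A.3)\qquad\frac2\beta\Gamma_y(s,s)-2\beta\Gamma_y(\sigma,-\sigma)\sigma'\le\beta(1-\nu)\tilde g'-\frac1\beta\Big(\frac1\nu-1\Big)f'.$$

Now set

$$B=\beta(1-\nu)\tilde g-\frac1\beta\Big(\frac1\nu-1\Big)f.$$

Equation (A.1) reads $f=\beta^2\nu\tilde g\,(\nu+s\nu')$. The right side of (A.3) therefore equals

$$B'+\nu'\Big(\beta\tilde g-\frac f{\beta\nu^2}\Big)=B'-\frac{\beta s\tilde g\,(\nu')^2}{\nu}\le B'.$$

Moreover, $B(L)=0$ and $B(0+)=(\beta+1/\beta-2)w$. Integrate (A.3) over $[s_0,L]$, substitute $\sigma$ for $s$ in the second term on the left, and let $s_0\to0$. We obtain

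$$(\mathrm A.4)\qquad\frac{a-w}\beta+\beta(b-w)\le-\Big(\beta+\frac1\beta-2\Big)w,$$

which is (3.1).

If equality holds, then by continuity (A.2) is an equality for every $s\in(0,L]$. At $s=\sigma=L$ it gives $\ell_y(L,L)=\ell_y(L,-L)$. The concave function $\ell(L,\cdot)$ is then affine on $[-L,L]$. □

PROOF OF PROPOSITION 3.3. Write $c=r_{12}$, $z=(x_3,\dots,x_n)$, $\delta=(\delta_k)_{k\ge3}$ and $\eta_k=(r_{1k}+r_{2k})/(2+2c)$. Regressing $z$ on $x_1+x_2$ and $x_1-x_2$ gives

$$x^TR^{-1}x=Q_2(x_1,x_2)+\big\|z-(x_1+x_2)\eta-\tfrac12(x_1-x_2)\delta\big\|^2.$$

Here $Q_2(x_1,x_2)=(x_1^2-2cx_1x_2+x_2^2)/(1-c^2)$, and $\|\cdot\|^2$ is a positive definite quadratic form. Define

$$\Gamma(s,y)=\tfrac12C(\det R)^{-1/2}\int_{[-t,t]^{n-2}}H\Big(Q_2(t,t-s)+\big\|z-(2t-s)\eta-\tfrac12y\delta\big\|^2\Big)\,dz.$$

This function is positive and smooth. The argument of $H$ is nonnegative and jointly convex in $(s,y,z)$, so $\Gamma$ is log-concave.

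At $y=s$ the integrand, with its constant factor, is $q_R(t,t-s,z)$. At $y=-s$ it is $q_R(t-s,t,z)$, because $Q_2$ is symmetric. On the integrand, $\partial/\partial y$ acts as $-\frac12\sum_k\delta_k\,\partial/\partial x_k$. As $s$ runs over $[0,2t]$, the coordinate $t-s$ runs over $[-t,t]$. Hence, with $L=2t$, the quantities in Proposition 3.2 are

$$w=A^+_{12},\qquad a-w=-\sum_{k\ge3}\delta_k\omega_{1k},\qquad b-w=\sum_{k\ge3}\delta_k\omega_{2k}.$$

Thus (3.2) is the strict form of (A.4).

To prove strictness, note that $y\mapsto\Gamma(L,y)$ is real analytic, being the integral of an entire function over a compact set. If its logarithm were affine on $[-L,L]$, it would be affine on $\mathbb R$. This is impossible: since $\delta\ne0$, $\Gamma(L,y)$ tends to zero both as $y\to\infty$ and as $y\to-\infty$. □

PROOF OF PROPOSITION 4.1. (i) The variance of $(1-p)Y_1+pY_2$ is $1-2p(1-p)(1-g_{12})$, so each $Y_i^\tau$ has variance one. A convex combination of the $Y_i^\tau$ is a convex combination of the $Y_i$ plus a multiple of the independent variable $N$. Its variance is therefore at least $\kappa(G)$.

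(ii) The entries that change are

$$g_{1k}(\tau)=g_{1k}-p_1(g_{1k}-g_{2k}),\qquad g_{2k}(\tau)=g_{2k}+p_2(g_{1k}-g_{2k}),\qquad k\ge3,$$

and

$$g_{12}(\tau)=g_{12}+(1-g_{12})\Big\{p_1+p_2-2p_1p_2-2\tau\sqrt{(1-p_1)(1-p_2)}\Big\}.$$

Let $R=G_\varepsilon$ and $c=r_{12}$, and take $\delta_k$ and $\beta$ from Proposition 3.3. The derivatives of the entries of $G(\tau)_\varepsilon$ at $\tau=0$ are

$$r_{1k}'=-(1-c)\frac{\delta_k}\beta,\qquad r_{2k}'=(1-c)\beta\delta_k,\qquad r_{12}'=(1-c-\varepsilon)\Big(\beta+\frac1\beta-2\Big).$$

Here $1-c-\varepsilon=(1-\varepsilon)(1-g_{12})$ lies in $[0,1-c]$. Also $\beta+1/\beta\ge2$, $\omega_{12}\le A^+_{12}$ and $A^+_{12}>0$. It follows that

$$r_{12}'\,\omega_{12}\le(1-c)\Big(\beta+\frac1\beta-2\Big)A^+_{12}.$$

By Proposition 3.1(i), the right derivative of $F(G(\tau)_\varepsilon)$ at zero is at most $2(1-c)$ times the left side of (3.2). It is therefore negative. □

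PROOF OF THEOREM 5.1. Write $\rho=\rho_n(\kappa)$. Suppose first that $Z$ has the law of order $m$, and fix $0<\varepsilon<1$. The set $\mathscr C$ of correlation matrices $G$ with $\kappa(G)\ge\kappa$ is compact, so $G\mapsto F(G_\varepsilon)$ has a minimizer $G$ on $\mathscr C$.

Proposition 4.1, applied to each pair of coordinates, shows that $g_{ik}=g_{jk}$ for all distinct $i,j,k$. Hence $G=E_\gamma$ for some $\gamma$. Proposition 2.1(ii) gives $\gamma\ge(n\kappa-1)/(n-1)$, so either $\gamma\ge\rho>0$ or $\rho=0$. In both cases Proposition 3.1(ii) yields

$$F(R_\varepsilon)\ge F(E_{(1-\varepsilon)\gamma})\ge F(E_{(1-\varepsilon)\rho}).$$

The matrix square root is continuous, and each $X_i$ has a continuous distribution. Thus $F$ is continuous on the set of all correlation matrices. Letting $\varepsilon\to0$ proves (5.1) for the law of order $m$.

Under this law, $|Z|^{2m}$ has a gamma distribution with shape $1+(n-2)/(2m)$ and scale one. Consequently $|Z|\to1$ in probability as $m\to\infty$, and $Z$ converges in law to a uniform vector $\Theta$ on $S^{n-1}$. The coordinates of $R^{1/2}\Theta$ and $E_\rho^{1/2}\Theta$ have no atoms, so (5.1) holds for $\Theta$ and every $t>0$.

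A general spherical $Z$ has the law of $|Z|\Theta$ with independent factors. Conditioning on $|Z|$ completes the proof of (5.1); on the event $Z=0$ both conditional probabilities are one.

Finally, let $Z$ be normal, and let $R$ be nonsingular with unequal correlations. After relabeling, Proposition 4.1 with $\varepsilon=0$ gives a matrix $R(\tau)\in\mathscr C$ with $F(R)>F(R(\tau))\ge F(E_\rho)$. Strictness holds for every $t$, so it passes to Student laws by conditioning on the denominator. □

PROOF OF COROLLARY 5.1. Let $o$ be the center of the given cap. By Proposition 2.1(i), $\kappa(R)\ge\kappa=\cos^2\psi\ge1/n$. Let $v_1^*,\dots,v_n^*$ be the unit vertices of a centered regular simplex in $o^\perp$. The vectors $o\cos\psi+v_i^*\sin\psi$ have Gram matrix $E_{\rho_n(\kappa)}$.

For caps of radius $\arccos t$, $0<t<1$, the uncovered fraction of the sphere is $P(\max_i|\langle u_i,\Theta\rangle|\le t)$. Now apply Remark 2.1 and Theorem 5.1. Caps of radius at least $\pi/2$ cover the sphere in every configuration. □

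PROOF OF COROLLARY 5.2. For $T>0$ with $T^2\ge1/(n-1)$, put

$$u_i=(T,v_i)/\sqrt{1+T^2}\in\mathbb R^{d+1}.$$

Their Gram matrix satisfies $\kappa(R)\ge\kappa=T^2/(1+T^2)$. It equals $E_{\rho_n(\kappa)}$ when the $v_i$ form a centered regular simplex.

Let $\chi\ge0$ be a nonzero continuous function with compact support in $(0,\infty)$, and let $y>0$. Apply Theorem 5.1 and Remark 2.1 to the spherical density proportional to $\chi(|\cdot|^2)$ on $\mathbb R^{d+1}$, and rescale the first coordinate by $T$. We find that the regular simplex minimizes

$$\int_{\mathbb R^d}\int_{\mathbb R}I\Big\{\max_i|x+\langle v_i,z\rangle|\le y/2\Big\}\,\chi(x^2/T^2+|z|^2)\,dx\,dz.$$

For fixed $z$, the indicator selects an interval of length $(y-W(z))_+$. By dominated convergence, the integral tends to

$$\int_{\mathbb R^d}(y-W(z))_+\,\chi(|z|^2)\,dz$$

as $T\to\infty$. Letting $\chi$ concentrate at 1 shows that the regular simplex minimizes $E(y-W(\Theta))_+$. Equivalently, it maximizes $E\min\{W(\Theta),y\}$.

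On $[0,2]$, $\phi$ is a uniform limit of functions $a_0+\sum_ja_j\min\{\cdot,y_j\}$ with $a_j\ge0$ for $j\ge1$. The result follows. □

PROOF OF THEOREM 6.1. Part (i) follows from Theorem 5.1 and the fact that $\kappa(E_{\rho_n(\kappa)})\ge\kappa$. Under the hypothesis of (ii), Proposition 2.1(ii) gives $\rho_*=\bar\rho$.

For (iii), write $X_i=\lambda_iN_0+\sqrt{1-\lambda_i^2}\,N_i$, with $N_0,\dots,N_n$ independent standard normal variables. Recall that $\max_{1\le i\le n}|N_i|/\sqrt{2\log n}\to1$ in probability. Applying this to each half of the coordinates gives

$$(\mathrm A.5)\qquad\frac{\max_i|X_i|}{\sqrt{2\log n}}\to\sqrt{1-\lambda^2}\qquad\text{in probability}.$$

The same argument for equicorrelated vectors shows that, if $\gamma_n\to\gamma\in(0,1)$, then

$$(\mathrm A.6)\qquad\frac{c(\gamma_n)}{\sqrt{2\log n}}\to\sqrt{1-\gamma}.$$

Now $\bar\rho\to(\lambda+\lambda')^2/4>\lambda^2$. By (A.5) and (A.6), the coverage of $c(\bar\rho)$ tends to zero.

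On the other hand, Proposition 2.1(i) gives $\kappa(R)\ge\lambda^2$. Equal weights on the coordinates with $\lambda_i=\lambda$ give $\kappa(R)\le\lambda^2+2/n$. Hence $\rho_*\to\lambda^2$, and the last assertion follows from (A.5) and (A.6). □

## REFERENCES

[1] BALL, K. (1988). Logarithmically concave functions and sections of convex sets in $\mathbb R^n$. *Studia Math.* **88** 69–84.

[2] DAS GUPTA, S., EATON, M. L., OLKIN, I., PERLMAN, M., SAVAGE, L. J. and SOBEL, M. (1972). Inequalities on the probability content of convex regions for elliptically contoured distributions. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 241–265.

[3] DUNNETT, C. W. (1955). A multiple comparison procedure for comparing several treatments with a control. *J. Amer. Statist. Assoc.* **50** 1096–1121.

[4] HOCHBERG, Y. and TAMHANE, A. C. (1987). *Multiple Comparison Procedures*. Wiley, New York.

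[5] IYENGAR, S. (1988). Evaluation of normal probabilities of symmetric regions. *SIAM J. Sci. Statist. Comput.* **9** 418–423.

[6] IYENGAR, S. and TONG, Y. L. (1989). Convexity properties of elliptically contoured distributions with applications. *Sankhyā Ser. A* **51** 13–29.

[7] JIN, J., LI, J., TAN, H. and WANG, J. (2026). A proof and some consequences of the spherical cap conjecture. arXiv:2612.06442.

[8] JOAG-DEV, K., PERLMAN, M. D. and PITT, L. D. (1983). Association of normal random variables and Slepian's inequality. *Ann. Probab.* **11** 451–455.

[9] MULGUND, A. (2026). Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture. arXiv:2607.14087.

[10] MULGUND, A. (2026). Stochastic domination of Gaussian maxima by the regular simplex. arXiv:2609.28452.

[11] PLACKETT, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* **41** 351–360.

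[12] PRÉKOPA, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[13] ROYEN, T. (2015). Some probability inequalities for multivariate gamma and normal distributions. arXiv:1507.00528.

[14] ŠIDÁK, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62** 626–633.

[15] ŠIDÁK, Z. (1968). On multivariate normal probabilities of rectangles: Their dependence on correlations. *Ann. Math. Statist.* **39** 1425–1434.

[16] SLEPIAN, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* **41** 463–501.
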